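# A short self-contained proof of the bounds on the number of autotopies of an $n$-ary quasigroup of order 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorkunov, Krotov and Potapov proved that an $n$-ary quasigroup of order 4 has between $2^{\lfloor n/2\rfloor+2}$ and $6\cdot4^n$ autotopies. They also described those with $2^{(n+3)/2}$, $2\cdot4^n$ and $6\cdot4^n$ autotopies. We give a simpler proof of all these statements. The lower bound comes from multiplying the orders of two subgroups. The original proof rests on the Krotov–Potapov classification of quasigroups of order 4. We prove that theorem too, by a short calculation with $2\times2$ Jacobian matrices.

## 1. Introduction

We take $V=\mathbb F_2^2$ as the alphabet. The affine group of $V$ has order 24, so every permutation of $V$ is affine.

An *$n$-quasigroup* is a map $f:V^n\to V$ that is bijective in each argument. A *code* of length $k$ is a subset of $V^k$ that meets every coordinate line exactly once. Equivalently, it is the graph of a $(k-1)$-quasigroup, and any coordinate can serve as the output. We identify $f$ with its graph $\{x:x_0=f(x_1,\dots,x_n)\}$.

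An *isotopy* applies a permutation of $V$ in each coordinate. The isotopies that preserve a code $C$ form its *autotopy group* $\operatorname{Atp}(C)$.

A code is *linear* if it is isotopic to $\{x:\sum x_i=0\}$, or equivalently if it is an affine subspace. A *parity check* of $C$ is a family $(\varphi_i)$ of nonzero linear forms on $V$ such that $\sum\varphi_i(x_i)$ is constant on $C$. A code is *semilinear* if it has a parity check. Thus $f$ is semilinear if and only if $\varphi\circ f$ is affine for some linear form $\varphi\ne0$.

Finally, $f$ is *reducible* if, after reordering its arguments,
$$f=h(g(x_1,\dots,x_r),x_{r+1},\dots,x_n)$$
for quasigroups $g,h$ and some $2\le r<n$.

**Theorem 1** (Gorkunov, Krotov, Potapov [1]). *Let $f$ be an $n$-quasigroup, $n\ge2$.*

1. *$|\operatorname{Atp}(f)|\ge2^{\lfloor n/2\rfloor+2}$. This bound is attained for every $n\ge5$.*
2. *$|\operatorname{Atp}(f)|\le6\cdot4^n$, with equality if and only if $f$ is linear.*
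3. *If $f$ is nonlinear, then $|\operatorname{Atp}(f)|\le2\cdot4^n$. Equality holds if and only if $f$ is semilinear and $\operatorname{Atp}(f)$ is transitive on its graph. Such $f$ exist for every $n$.*
4. *$|\operatorname{Atp}(f)|=2^{(n+3)/2}$ if and only if $f$ is represented by an extremal tree.*

Extremal trees are defined in Section 4. Up to isotopy, they are the trees of Construction T in [1] with $n\ge5$. For $n=1$, every quasigroup is linear and has 24 autotopies.

**Theorem 2** (Krotov, Potapov [2]). *Every $n$-quasigroup of order 4 is reducible or semilinear.*

**Previous proofs.** The proof of Theorem 1 in [1] starts from Theorem 2. It groups the nodes of a decomposition tree into "bunches" and builds autotopies along paths in each bunch. It then proves that these commute and are independent, and estimates their number through several tree statistics. Part 4 also uses the enumeration of ternary quasigroups.

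The proof of Theorem 2 in [2] settles $n\le4$ by exhaustion. It then treats four cases, according to the largest irreducible retract. Two of these cases come from the earlier papers [3, 4]. I know of no other proof of either theorem.

**What is new.** The theorems are known. The following three arguments are new.

- The lower bound follows from one inequality at each node, multiplied over the tree (Section 3). The shape of the tree plays no role, and no independence argument is needed.
- Part 4 reduces to the invertibility of one adjacency matrix (Section 4).
- Theorem 2 is proved directly (Section 5). The key point is that the partial Jacobian determinants of $f$ equal 1 as polynomials, and not just as functions on $V^n$.

I keep from [1] the decomposition trees, the extremal examples and the orbit–stabilizer argument, and I prove everything needed about them. The only fact about quasigroups that is quoted is the classical one that a Latin square of order 4 is isotopic to $\mathbb Z_2^2$ or $\mathbb Z_4$.

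## 2. Semilinear codes and trees

Write $x_i=(a_i,b_i)$. For $k\ge3$ let $E=\{a\in\mathbb F_2^k:\sum a_i=0\}$. For $\lambda:E\to\mathbb F_2$ define the code
$$C_\lambda=\Big\{x\in V^k:\ a\in E,\ \sum b_i=\lambda(a)\Big\}.$$
It is linear if and only if $\lambda$ is affine. Adding an affine function to $\lambda$, or translating its argument, gives an isotopic code.

**Lemma 3.**

(a) *A linear code has a parity check with any prescribed nonzero form in any one coordinate. A nonlinear code has at most one parity check.*

(b) *Every semilinear code of length at least 3 is isotopic to some $C_\lambda$.*

(c) *If $\lambda$ is not affine, the autotopies of $C_\lambda$ are exactly the maps*
$$(a_i,b_i)\mapsto(a_i+s_i,\ b_i+c_ia_i+t_i),\qquad s\in E,\quad c,t\in\mathbb F_2^k,\tag{1}$$
*that satisfy*
$$\lambda(a+s)+\lambda(a)=\sum c_ia_i+\sum t_i\qquad\text{for all }a\in E.\tag{2}$$
*They form a 2-group, and*
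$$|\operatorname{Atp}(C_\lambda)|=2^k\cdot\#\{s\in E:\ a\mapsto\lambda(a+s)+\lambda(a)\text{ is affine}\}.\tag{3}$$

(d) *A quasigroup is semilinear if and only if it maps some product of two-element sets into a two-element set. (This is the definition used in [1].)*

*Proof.* (a) The first claim is clear for $\{\sum x_i=0\}$. Two distinct parity checks confine $C$ to an affine subspace with $4^{k-1}=|C|$ points, so $C$ is that subspace.

(b) After an isotopy, the check reads $\sum a_i=0$. For fixed $a\in E$, the last bit $b_k$ is a function of the other $b_i$, and it changes whenever one of them does. So $\sum b_i$ depends only on $a$.

(c) An autotopy is affine in each coordinate and preserves the unique parity check, so it has the form (1). Such a map preserves $C_\lambda$ exactly when (2) holds. In one coordinate, the maps (1) form a group of order 8, so $\operatorname{Atp}(C_\lambda)$ is a 2-group. Each affine function on $E$ equals the right side of (2) for 2 choices of $c$ and $2^{k-1}$ choices of $t$. This gives (3).

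(d) For "only if", take the sets $\{a_i=0\}$ in $C_\lambda$. For "if", apply an isotopy that turns the given sets into $\{a_i=0\}$. The first component $\sigma$ of $f$ then vanishes when $a=0$, and it takes each value twice on every line. So if $\sigma=\sum a_j$ at the two points with $a_i=0$ of a line in direction $i$, the same holds at the other two points. By induction on the weight of $a$, we get $\sigma=\sum a_j$ everywhere. ∎

Consider a tree whose non-leaf vertices, called *nodes*, have degree at least 3. An edge between two nodes is *inner*. Let each node $v$ carry a code $C_v$ whose coordinates are the edges at $v$. Label all edges by elements of $V$, in every way that gives a word of $C_v$ at each node $v$. The resulting words on the leaf edges form a code, because a composition of quasigroups in disjoint variables is a quasigroup. We say that the tree *represents* this code.

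The tree is *proper* if both of the following hold:

- every $C_v$ is semilinear and nonlinear, and so has a unique parity check $(\varphi_{v,e})_{e\ni v}$;
- $\varphi_{u,e}\ne\varphi_{v,e}$ for every inner edge $e=uv$.

An *autotopy of the tree* assigns a permutation of $V$ to each edge, in such a way that the permutations at each node $v$ form an autotopy of $C_v$.

**Lemma 4.**

(a) *Every nonlinear code is represented by a proper tree.*

(b) *If a tree represents $C$, then restriction to the leaf edges is an isomorphism from the autotopy group of the tree onto $\operatorname{Atp}(C)$.*

(c) *If $C$ is nonlinear, then $\operatorname{Atp}(C)$ is a 2-group.*

*Proof.* (a) By Theorem 2 and induction, some tree with semilinear nodes represents $C$. Take one with the fewest nodes. Suppose two adjacent nodes had parity checks with the same form on their common edge. Adding the two checks cancels that edge, so contracting it would give a single semilinear node. This contradicts minimality. By Lemma 3(a), a linear node therefore has no adjacent node. As $C$ is nonlinear, there is no linear node.

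(b) An autotopy of the tree clearly restricts to one of $C$. For the converse, cut an inner edge. Then $C=\{(x,y):g(x)=h(y)\}$, where the quasigroups $g$ and $h$ are represented by the two halves. Let $(\theta,\theta')\in\operatorname{Atp}(C)$. We have $g(x)=g(x')$ exactly when $(x,y),(x',y)\in C$ for some $y$, so $\theta$ permutes the fibres of $g$. Hence $g\theta=\pi g$ for a unique permutation $\pi$, and then $h\theta'=\pi h$. Put $\pi$ on the cut edge and apply induction to both halves.

(c) By (a) and (b), $\operatorname{Atp}(C)$ embeds in $\prod_v\operatorname{Atp}(C_v)$, which is a 2-group by Lemma 3(c). ∎

## 3. The bounds

### The upper bounds: parts 2 and 3

Let $C$ be the graph of $f$, and let $\theta\in\operatorname{Atp}(C)$ fix a word $p\in C$. The words of $C$ that agree with $p$ outside coordinates $0$ and $i$ form the graph of a bijection $V\to V$. This bijection conjugates $\theta_i$ to $\theta_0$. So $\theta_0$ determines $\theta$, and the stabilizer of $p$ embeds in $S_3$. The orbit of $p$ has at most $|C|=4^n$ elements. Hence $|\operatorname{Atp}(C)|\le6\cdot4^n$.

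The code $\{\sum x_i=0\}$ attains this bound, through translations by codewords and the diagonal action of $GL_2(\mathbb F_2)$. If $C$ is nonlinear, the stabilizer has order at most 2 by Lemma 4(c), so $|\operatorname{Atp}(C)|\le2\cdot4^n$.

Suppose that equality holds in this last bound. Then $\operatorname{Atp}(C)$ is transitive, and $p$ is fixed by an autotopy $\theta$ whose components are all transpositions. The map $f$ sends the product of the fixed-point sets of $\theta_1,\dots,\theta_n$ into the fixed-point set of $\theta_0$. So $f$ is semilinear by Lemma 3(d).

Conversely, $C_\lambda$ has the autotopy with $s=t=0$ and $c=(1,\dots,1)$, which fixes the codewords with $a=0$. So for a nonlinear semilinear code, transitivity gives equality. By (3), equality holds exactly when $\lambda$ has degree 2, for example when $\lambda=a_1a_2$. ∎

### The lower bound

By part 2, we may assume that $C$ is nonlinear. Take a proper tree for $C$. It has $n+1$ leaves and, say, $m$ nodes, so it has $m-1$ inner edges. Let $\ell_v$ be the number of leaves adjacent to the node $v$. Define two subgroups of $\operatorname{Atp}(C_v)$:

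- $A_v$ consists of the autotopies that are *translations* on all inner edges at $v$;
- $B_v$ consists of the autotopies that are the *identity* on all inner edges at $v$.

We claim that
$$|A_v|\,|B_v|\ge2^{\ell_v+2}.\tag{4}$$
The translations form a normal subgroup of $\operatorname{Sym}(V)$, so we may compute with $C_v=C_\lambda$. Let $k$ be the degree of $v$. Call the $2^{k-1}$ autotopies with $s=c=0$ and $\sum t_i=0$ *basic*. They show that
$$|A_v|\ge2^{k-1},\qquad |B_v|\ge2^{\ell_v-1}.\tag{5}$$
This proves (4) for $k\ge4$.

If $k=3$, then $\dim E=2$, so $\lambda$ is quadratic and (3) gives $2^5$ autotopies. Each of the $3-\ell_v$ inner edges imposes a condition $c_i=0$, which defines a subgroup of index at most 2. So $|A_v|\ge2^{\ell_v+2}$, and (4) holds again.

Now consider the homomorphism $\prod_vA_v\to V^{m-1}$ that records, for each inner edge, the difference of the translation vectors at its two ends. Its kernel $A$ consists of autotopies of the tree. So does $B=\prod_vB_v$. By Lemma 4(b) and (4),
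$$|\operatorname{Atp}(C)|^2\ \ge\ |A|\,|B|\ \ge\ 4^{1-m}\prod_v|A_v|\,|B_v|\ \ge\ 4^{1-m}\,2^{(n+1)+2m}=2^{n+3}.\tag{6}$$
Since $|\operatorname{Atp}(C)|$ is a power of 2, it is at least $2^{\lceil(n+3)/2\rceil}=2^{\lfloor n/2\rfloor+2}$. ∎

## 4. Attaining the lower bound

Let $P_k$ be the code $C_\delta$ of length $k$, where $\delta$ is the indicator function of $0\in E$. It is the graph of the quasigroup $l^\bullet_{k-1}$ of [1]. Call a node of degree 3 a *bridge* if it has exactly one adjacent leaf, and *bald* if it has none.

A proper tree with at least two nodes is *extremal* if it satisfies two conditions.

- **(E1)** Every node is a bridge, is bald, or carries an isotope of $P_4$ and has an adjacent leaf.
- **(E2)** The bridges and bald nodes can be partitioned into adjacent pairs, each consisting of one bridge and one bald node.

This is Construction T of [1]. Indeed, contracting the pairs gives a tree with $(n-1)/2$ nodes, each of degree 4 and adjacent to a leaf. Also, the two forms on each inner edge differ. We can therefore relabel the alphabet on every edge so that each side of the bipartition of the nodes uses one fixed form, which is the normalization in [1].

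Call a node $v$ *rigid* if $A_v$ contains only basic autotopies. In invariant terms, these are the translations by vectors $z_e\in\ker\varphi_{v,e}$ of which an even number are nonzero.

**Lemma 5.** *In a proper tree with at least two nodes, the following hold.*

(a) *A node that carries an isotope of $P_k$, $k\ge4$, is rigid.*

(b) *A rigid node of degree 4 carries an isotope of $P_4$.*

(c) *A bald node is rigid. At a bridge $v$ with inner edges $e,e'$, translations by $z_e,z_{e'}$ extend to an element of $A_v$ if and only if $\varphi_{v,e}(z_e)=\varphi_{v,e'}(z_{e'})$. The extension is unique.*

*Proof.* (a) For $s\ne0$, the function $\delta(a+s)+\delta(a)$ is nonzero at exactly two points. A nonzero affine function on $E$ is nonzero at $2^{k-2}\ge4$ points or more. So (2) forces $s=0$ and $\sum t_i=0$, and forces all $c_i$ to be equal. An inner edge then gives $c=0$.

(b) Here $\dim E=3$. If $\lambda$ were quadratic, its associated alternating form would have a nonzero vector $s$ in its radical. Then $\lambda(a+s)+\lambda(a)$ would be constant, giving a non-basic autotopy with $c=0$. So $\lambda$ is cubic. Up to an affine function, every cubic in $a_1,a_2,a_3$ has the form $(a_1+r_1)(a_2+r_2)(a_3+r_3)$, which is a translate of $\delta$.

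(c) We may take $\lambda=a_1a_2$, with edges 1 and 2 inner. For $c_1=c_2=0$, equation (2) says that $s_1=s_2=c_3$ and $t_3=t_1+t_2+s_1s_2$. This proves the claim for a bridge. At a bald node we also have $c_3=0$, so $s=0$. ∎

Consider an autotopy of a proper tree. On an inner edge $e=uv$, its linear part preserves the two distinct forms $\varphi_{u,e}$ and $\varphi_{v,e}$. So it acts on $e$ as a translation, say by $z_e$. Put $s_{v,e}=\varphi_{v,e}(z_e)$. The two bits $(s_{u,e},s_{v,e})$ are coordinates for $z_e$. The map that sends an autotopy to $(z_e)$ is a homomorphism with kernel $B$. Its image consists of the families $(z_e)$ that extend at every node.

**Sharpness in part 1.** Let $n\ge5$. Take a path of $m=\lfloor(n-1)/2\rfloor\ge2$ nodes. Attach leaves so that all nodes have degree 4, except for one node of degree 5 if $n$ is even. There are then $n+1$ leaves. Put isotopes of $P_4$ or $P_5$ on the nodes, chosen so that the tree is proper.

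All nodes are rigid, so all bits $s_{v,e}$ vanish and $\operatorname{Atp}(C)=B$. Its order is
$$\prod_v2^{\ell_v-1}=2^{n+1-m}=2^{\lfloor n/2\rfloor+2}.\qquad∎$$

**Proof of part 4.** Suppose that $|\operatorname{Atp}(C)|=2^{(n+3)/2}$. By part 2 and (3), a semilinear code has at least $2^{n+1}$ autotopies. So $C$ is not semilinear, and a proper tree for $C$ has at least two nodes.

Equality in (6) forces equality in (4) at every node. For $k\ge4$, (5) then shows that $k=4$, that $v$ is rigid, and that $\ell_v\ge1$. For $k=3$ we get $|B_v|=1$, so $\ell_v\le1$. By Lemma 5(b), condition (E1) holds.

It remains to show that, given (E1), the order is $2^{(n+3)/2}$ exactly when (E2) holds. Let there be $q$ nodes of degree 4, $\beta$ bridges and $\varepsilon$ bald nodes. Counting leaves gives $n+1=2+2q+\beta+\varepsilon$. Lemma 5 gives $|B|=2^{n+1-\beta-q}$. It also shows that $(z_e)$ extends at every node exactly when these conditions hold:

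- at a node $v$ that is not a bridge, all bits $s_{v,e}$ vanish;
- at a bridge $v$, the two bits $s_{v,e}$ have a common value $s_v$;
- at a bald node, an even number of the $z_e$ are nonzero.

Given the first two conditions, the third says that the bits $s_u$ of the adjacent bridges $u$ sum to zero. So the solutions form the kernel of the $\varepsilon\times\beta$ adjacency matrix $J$, over $\mathbb F_2$, between bald nodes and bridges. Therefore
$$\log_2|\operatorname{Atp}(C)|=n+1-q-\operatorname{rank}J=\frac{n+3}2+\frac{\beta+\varepsilon}2-\operatorname{rank}J.$$
This equals $(n+3)/2$ if and only if $J$ is square and invertible, where the empty matrix counts as invertible. The nonzero terms of $\det J$ correspond to the pairings in (E2). A forest has at most one perfect matching, so $J$ is square and invertible if and only if (E2) holds. ∎

## 5. Proof of Theorem 2

This section uses nothing from Sections 2–4.

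Every permutation of $V$ is affine. So the algebraic normal form of $f$ is a pair of polynomials in $R=\mathbb F_2[a_1,b_1,\dots,a_n,b_n]$ of degree at most 1 in each *block* $x_i=(a_i,b_i)$. From now on, $f$ denotes this pair. Equalities are identities of polynomials: we do not set $a_i^2=a_i$.

Let $K$ be the field of fractions of $R$. Let $u,v,z$ be vectors of two new indeterminates each. Write $[u,v]=u_1v_2+u_2v_1$ for the determinant of two vectors, and likewise for two linear forms.

For distinct $i,j,k$, define the derivatives of $f$ as follows:

- replacing $x_i$ by $x_i+u$ adds $M_iu$ to $f$;
- replacing $x_j$ by $x_j+v$ adds $T_{ij}(u,v)$ to $M_iu$;
- replacing $x_k$ by $x_k+z$ adds $T_{ijk}(u,v,z)$ to $T_{ij}(u,v)$.

Thus $M_i$ is the $2\times2$ Jacobian matrix in the block $x_i$. The map $T_{ij}$ is bilinear, with $T_{ij}(u,v)=T_{ji}(v,u)$, and $T_{ijk}$ is trilinear. The coefficients of each derivative lie in $R$ and do not involve the blocks named in its subscript.

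**Lemma 6.** *If $\det M_j=1$ in $R$, then for each $i\ne j$ there are a linear form $p$ over $K$ and a vector $w\in K^2$ such that*
$$T_{ij}(u,v)=p(u)\,[w,M_jv]\,w.$$

*Proof.* Let $N(u)$ be the matrix of the map $v\mapsto T_{ij}(u,M_j^{-1}v)$. Its entries are linear forms in $u$. Replacing $x_i$ by $x_i+u$ in $\det M_j=1$ gives $\det(I+N(u))=1$. Comparing degrees in $u$ gives $\operatorname{tr}N=\det N=0$. So
$$N=\begin{pmatrix}\alpha&\beta\\ \gamma&\alpha\end{pmatrix},\qquad\alpha^2=\beta\gamma.$$
By unique factorization, $\alpha,\beta,\gamma$ are scalar multiples of one linear form. Hence $N(u)$ is that form times a nilpotent matrix over $K$. Every nilpotent $2\times2$ matrix is a scalar multiple of a map $v\mapsto[w,v]w$. ∎

The quasigroup property says that $\det M_i$ takes the value 1 at every point of $V^n$. In fact more is true.

**Lemma 7.** *For every $i$, $\det M_i=1$ in $R$.*

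*Proof.* The claim is trivial for $n=1$. It is invariant under isotopies, since these are affine with linear parts of determinant 1. For $n=2$ it therefore suffices to check $\mathbb Z_2^2$ and $\mathbb Z_4$. These are $f=(a_1+a_2,\ b_1+b_2+\epsilon a_1a_2)$ with $\epsilon\in\{0,1\}$, and their matrices $M_i$ are unitriangular.

Let $n\ge3$. The polynomial $\det M_i-1$ has degree at most 2 in each block $x_k$, $k\ne i$. By induction, it vanishes whenever one such block is given a value in $V$. The polynomials of degree at most 2 in $a_k,b_k$ that vanish on $V$ are spanned by $a_k^2+a_k$ and $b_k^2+b_k$. Applying this to one block after another shows that
$$\det M_i-1\ \text{ is a sum of products }\ \prod_{k\ne i}(\xi_k^2+\xi_k),\qquad\xi_k\in\{a_k,b_k\}.\tag{7}$$

Put
$$Q_1(v,z)=\det T_{123}(\cdot,v,z),\qquad Q_2(u,z)=\det T_{123}(u,\cdot,z).$$
Then $Q_1(x_2,x_3)$ is the part of $\det M_1$ of degree 2 in both $x_2$ and $x_3$. By (7), $Q_1$ is a combination of the monomials $v_r^2z_s^2$, and $Q_1=0$ implies $\det M_1=1$. The same holds for $Q_2$ and $M_2$.

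Now give $z$ a value in $V$. Then $T_{123}(u,v,z)$ is the difference between the maps $T_{12}$ of the two quasigroups obtained by setting $x_3=z$ and $x_3=0$. By induction and Lemma 6,
$$T_{123}(u,v,z)=p(u)q(v)\,w+p'(u)q'(v)\,w'$$
for some linear forms $p,p',q,q'$ and vectors $w,w'$ over $K$. Hence
$$Q_1(v,z)=[p,p'][w,w']\,q(v)q'(v),\qquad Q_2(u,z)=[q,q'][w,w']\,p(u)p'(u).$$
The coefficient of $v_1v_2$ in $Q_1$ is $[p,p'][q,q'][w,w']$, and it must vanish. So $Q_1(\cdot,z)=0$ or $Q_2(\cdot,z)=0$.

One of these alternatives, say the first, holds for two of the three nonzero $z\in V$. Since $Q_1$ has the form $\alpha(v)z_1^2+\beta(v)z_2^2$, it follows that $Q_1=0$. Thus $\det M_1=1$.

For $i\ne1$, the part of $\det M_i$ of degree 2 in $x_1$ is $\det T_{i1}(\cdot,x_1)$. By Lemma 6, the image of $T_{i1}$ lies in a line, so this part vanishes. Now (7) gives $\det M_i=1$. ∎

Define
$$H_{ij}(u,v)=T_{ij}(M_i^{-1}u,\,M_j^{-1}v).$$
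Lemma 6 now applies in both arguments, so
$$H_{ij}(u,v)=\kappa\,[w,u]\,[w,v]\,w$$
for some $\kappa\in K$ and $w\in K^2$. In particular, $H_{ij}=H_{ji}$.

Form a graph on $\{1,\dots,n\}$ in which $ij$ is an edge if $H_{ij}\ne0$. The *colour* of this edge is the line $Kw$, which is the image of $T_{ij}$. Call a colour *constant* if it is spanned by a vector of $V$.

**Lemma 8.** *Let $ij$ and $jk$ be edges of different colours. Then $H_{ik}$ equals $H_{ij}$ or $H_{jk}$. Moreover, the two colours are not both constant.*

*Proof.* Add $M_i^{-1}u$, $M_j^{-1}v$ and $M_k^{-1}z$ to $x_i$, $x_j$ and $x_k$ respectively. The increment of $f$ is
$$u+v+z+H_{ij}(u,v)+H_{jk}(v,z)+H_{ik}(u,z)+G(u,v,z),$$
where $G(u,v,z)=T_{ijk}(M_i^{-1}u,M_j^{-1}v,M_k^{-1}z)$. By Lemma 7, its Jacobian determinant in each of $u,v,z$ is 1.

Choose a basis $e_1,e_2$ of $K^2$ along the two colours. In this basis,
$$H_{ij}(u,v)=\alpha u_2v_2\,e_1,\qquad H_{jk}(v,z)=\beta v_1z_1\,e_2,\qquad\alpha,\beta\in K\setminus\{0\}.$$
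Let $(g_{rs})$ be the matrix of $G(u,\cdot,z)$. Its entries are bilinear in $u$ and $z$. The Jacobian in $v$ gives
$$\det\begin{pmatrix}1+g_{11}&\alpha u_2+g_{12}\\ \beta z_1+g_{21}&1+g_{22}\end{pmatrix}=1.$$
The parts of bidegree $(1,1)$, $(2,1)$, $(1,2)$ and $(2,2)$ in $(u,z)$ give, in turn,
$$g_{11}+g_{22}=\alpha\beta u_2z_1,\qquad g_{21}=0,\qquad g_{12}=0,\qquad g_{11}g_{22}=0.$$
Exchanging $i$ with $k$ and $e_1$ with $e_2$ if necessary, we may assume that $g_{22}=0$. Then $G=\alpha\beta u_2v_1z_1\,e_1$.

Let $(h_{rs})$ be the matrix of $H_{ik}(u,\cdot)$. It is nilpotent, and its entries are linear in $u$. The Jacobian in $z$ gives
$$\det\begin{pmatrix}1+h_{11}+\alpha\beta u_2v_1&h_{12}\\ h_{21}+\beta v_1&1+h_{22}\end{pmatrix}=1.$$
The coefficient of $v_1$ shows that $\alpha u_2(1+h_{22})=h_{12}$. So $h_{12}=\alpha u_2$ and $h_{22}=0$. Nilpotency then gives $h_{11}=h_{21}=0$. Thus $H_{ik}=H_{ij}$.

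Finally, suppose that $w\in V$ spans the colour of $ij$. Then $[w,f]$ has no monomial that involves both $x_i$ and $x_j$, so $[w,G]=0$. The same applies to $jk$. If both colours were constant, we would get $G=0$, which is false. ∎

*Proof of Theorem 2.* For each colour, consider the connected components of the graph formed by the edges of that colour. Each component has at least two vertices. We use these components as in Gallai's theory of colourings without rainbow triangles [5]. A related colouring, by binary retracts, appears in one case of the proof in [2].

**Case 1: some component has vertex set $U\ne\{1,\dots,n\}$.** Let $k\notin U$, and let $ij$ be an edge of the component. We claim that $H_{ik}=H_{jk}$. This is clear if both vanish, so suppose that $H_{jk}\ne0$. Neither $ik$ nor $jk$ has the colour of $ij$. Lemma 8 therefore applies, and $H_{ik}=H_{jk}$ is the only option it leaves.

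By connectivity, $H_{ik}$ is the same map $H$ for all $i\in U$. Replacing $x_k$ by $x_k+z$ thus multiplies every $M_i$, $i\in U$, on the left by the same matrix $I+H(\cdot,M_kz)$. So, for $i,j\in U$, the polynomial matrix $M_i^{-1}M_j$ involves no block outside $U$.

Write $x=(x_U,y)$. We have shown that
$$L=M_i(x_U,y)\,M_i(x_U,0)^{-1}$$
is the same matrix for all $i\in U$. Since $M_i$ does not involve $x_i$, the matrix $L$ involves only $y$. Put $g(x_U)=f(x_U,0)$. Then $f-Lg$ is affine with zero Jacobian in each block of $U$, so it also involves only $y$. Therefore
$$f(x_U,y)=h(g(x_U),y),\qquad\text{where } h(t,y)=L(y)\,t+r(y)$$
for some $r$. The map $h$ is bijective in $t$ because $\det L=1$. It is bijective in its other arguments because $f$ is and $g$ is onto. So $f$ is reducible.

**Case 2: every component contains all $n$ vertices.** Then every colour that occurs does so at every vertex. The slope of the colour of an edge $ij$ is an element of $K\cup\{\infty\}$ that does not involve $x_i$, because $T_{ij}$ does not. So no slope involves any variable, and all colours are constant.

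By Lemma 8, there is at most one colour. Hence some nonzero $w\in V$ satisfies $[w,T_{ij}]=0$ for all $i\ne j$. This says that $[w,f]$ is affine, so $f$ is semilinear. ∎

This completes the proofs of Theorems 1 and 2.
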